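\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\FF{{\mathbb F}}
\def\HH{{\mathbb H}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Acal{{\mathcal A}}
\def\Ccal{{\mathcal C}}
\def\Ocal{{\mathcal O}}
\def\Pcal{{\mathcal P}}
\def\afr{{\mathfrak a}}
\def\bfr{{\mathfrak b}}
\def\pfr{{\mathfrak p}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Fil{\operatorname{Fil}}
\providecommand\Sp{}
\renewcommand\Sp{\operatorname{Sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition-lemma}[theorem]{Definition-Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The top Hodge class, polarizations and level structures]{The Order of the
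Top Chern Class of the Hodge Bundle for Non-Principal Polarizations
and Level Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the top Chern class of the Hodge bundle on the moduli
space of $g$-dimensional abelian varieties with a polarization of any squarefree
type. We also show that a full level $n\ge 3$ structure kills this class in
integral cohomology, and in the integral Chow ring except possibly when $n$ is a
prime power dividing $2(g-1)!$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\delta=(d_1,\dots,d_g)$ be a sequence of positive integers, each dividing
the next, and let $\Acal_\delta$ be the moduli stack of complex abelian varieties
with a polarization of type $\delta$. It is the quotient of the Siegel space
$\HH_g$ by $\Gamma_\delta=\Sp(L)$, where $L$ is a lattice with an alternating
form of type $\delta$. For $\delta=(1,\dots,1)$ we write $\Acal_g$. A subgroup
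$\Gamma\subseteq\Gamma_\delta$ of finite index defines a covering
$\Acal_\Gamma=[\Gamma\backslash\HH_g]$, whose cohomology is that of $\Gamma$.
The kernel of the action on $L/nL$ gives in this way the moduli stack
$\Acal_{\delta,n}$ for full level $n$ structures. An abelian scheme $A/S$ of
relative dimension $g$ has a Hodge bundle $\EE=0^*\Omega^1_{A/S}$, so on all
these stacks we have a class $\lambda_g=c_g(\EE)$. We consider it in the Chow
ring and in cohomology, always with integral coefficients.

Van der Geer \cite{vdG} proved that $\lambda_g$ is a torsion class. Let $v_\ell$
be the valuation at a prime $\ell$ and define $n_g$ by
$v_\ell(n_g)=\min_{p\neq\ell}v_\ell(p^{2g}-1)$, with $p$ running over the primes.
By Dirichlet's theorem finitely many $p$ may be omitted. One has
$v_2(n_g)=3+v_2(g)$, while for odd $\ell$ the exponent is $1+v_\ell(g)$ if
$\ell-1$ divides $2g$ and is $0$ otherwise; thus $n_g$ is the denominator of
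$\zeta(1-2g)/2$. Ekedahl and van der Geer \cite{E-vdG1} showed that the order of
$\lambda_g$ on $\Acal_g$ is a multiple of $n_g/2$ and a divisor of
$(g-1)!\,n_g$. Recently Bishop and Zeng \cite{B-Z} proved that for $g\ge2$ it is
exactly $n_g$, and they also found the order on $\Acal_g$ over $\ZZ$ and in
positive characteristic.

Two questions remain: how the order depends on the polarization, and how it
depends on the level. For the first, let $g_p$ be the greatest common divisor of
$g$ and of all $i<g$ for which the prime $p$ divides $d_{i+1}/d_i$, and define a
divisor $n_\delta$ of $n_g$ by
\begin{equation}\label{ndelta}
v_\ell(n_\delta)=\min_{p\neq\ell}v_\ell(p^{2g_p}-1).
\end{equation}
We prove in the fourth section that \emph{if $g\ge2$ and $d_g/d_1$ is squarefree,
then $\lambda_g$ has order exactly $n_\delta$ on $\Acal_\delta$, both in the Chow
ring and in cohomology} (Theorem \ref{main}). For an arbitrary $\delta$ the order
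divides $n_\delta$ and agrees with it at every prime $\ell$ with
$\ell^2\nmid d_g/d_1$. This last condition cannot be dropped. The principal case
is the characteristic zero result of \cite{B-Z} for $\Acal_g$.

For the second question we prove in the third section that \emph{in the
cohomology of $\Acal_{\delta,n}$ the class $\lambda_g$ has order $2$ if $n=2$ and
is zero if $n\ge3$, and that it is zero in the Chow ring except possibly when $n$
is a prime power dividing $2(g-1)!$} (Theorem \ref{level} and Corollary
\ref{levelcor}). The method of \cite{B-Z} inverts the order of the torsion points
it uses, so it does not see the effect of a level $\ell^s$ structure on the
$\ell$-primary part. We use instead an integral relation between the sections of
an abelian scheme, which is the subject of the second section. For each $g\ge3$
finitely many levels $n\ge3$ remain for which we have not been able to decide
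whether $\lambda_g$ vanishes in the Chow ring. In the last section we use the
boundary to find the $\ell$-part of the order, for odd $\ell$ prime to the level,
for $\Gamma_0(n)$ and many other congruence subgroups.

\section{Zero-cycles on abelian schemes}

In this section and the next, $S$ is a smooth connected quasi-projective variety
over $\CC$ and $\pi\colon A\to S$ is a projective abelian scheme of relative
dimension $g\ge1$. We call a cycle on $A$ \emph{finite} if its components are
finite and surjective over $S$. A section $x$ gives a finite cycle $[x]$. Let
$\sigma\colon A\times_SA\to A$ be the addition. The Pontryagin product
\[
Z*Z'=\sigma_*(p_1^*Z\cdot p_2^*Z')
\]
makes $CH^g(A)$ a commutative ring with unit $[0]$, and $[x]*[y]=[x+y]$. For
finite cycles the intersection is proper, so they themselves form a ring
$Z(A/S)$, which is free as an abelian group. We write $\psi_m$ for the push
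forward along multiplication by $m$. It is an endomorphism of both rings, and
$\psi_m[x]=[mx]$.

With rational coefficients the following is known (cf.\ \cite{Ku}). The proof of
ii) uses the Poincar\'e bundle in the manner of \cite[Lemma 3.2]{E-vdG1}.

\begin{proposition}\label{cube}
Let $x_0,\dots,x_{2g}$ be sections of $A$ and put
$z=([x_0]-[0])*\dots*([x_{2g}]-[0])$.

i) The class of $z$ in $H^{2g}(A,\ZZ)$ is zero.

ii) We have $(g-1)!\,z=0$ in $CH^g(A)$.
\end{proposition}

\begin{proof}
Let $t_x$ be translation by $x$. It is an automorphism over $S$ that acts
trivially on the sheaves $R^q\pi_*\ZZ$, hence on the graded pieces of the Leray
filtration of $H^{2g}(A,\ZZ)$. There are $2g+1$ such pieces, so the operator
$\prod_i(t_{x_i*}-1)$ is zero on this group. Applying it to $[0]$ gives i).

For ii), put $d=\dim S$ and let $\Fil_j\subseteq K_0$ be generated by the sheaves
whose support has dimension at most $j$. By Riemann-Roch without denominators the
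kernel of the natural map $CH^g(A)\to\Fil_d/\Fil_{d-1}$ is killed by $(g-1)!$
(\cite[Ex.~15.3.6]{Fu}). We show that $z$ lies in this kernel.

Let $\Pcal$ be the Poincar\'e bundle on $A\times_S\check A$ and $p_1$ the
projection to $A$. The complex $Rp_{1*}\Pcal$ is a line bundle on the zero
section, placed in degree $g$ (\cite[Cor.~27.230]{G-W}). Let $M_x$ be the
pullback to $A\times_S\check A$ of the restriction of $\Pcal$ to
$\{-x\}\times\check A$. Then $M_{x+y}\cong M_x\otimes M_y$ and
$\Pcal\otimes M_x\cong(t_{-x}\times1)^*\Pcal$. Hence $Rp_{1*}(\Pcal\otimes M_x)$
is a line bundle on the section $x$, placed in degree $g$, and the image of
$(-1)^gz$ in $\Fil_d/\Fil_{d-1}$ is represented by
\[
p_{1*}\Big([\Pcal]\prod_{i=0}^{2g}([M_{x_i}]-1)\Big).
\]
Multiplication by $[M_{x_i}]-1$ takes $\Fil_j$ to $\Fil_{j-1}$, the map $p_{1*}$
preserves the filtration, and $A\times_S\check A$ has dimension $d+2g$. So this
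element lies in $\Fil_{d-1}$.
\end{proof}

We want to trade the factor $(g-1)!$ for divisibility of the sections. For this
we need the moving lemma of Friedlander and Lawson \cite{F-L} for cycles of
bounded degree, in the form of \cite[Thm.~6.3]{F-V}. We use only the injectivity
in degree zero, which says the following. Let $X$ be a smooth projective variety
and $\Ccal$ a set of $g$-dimensional subvarieties of bounded degree. Let $Z$ be a
cycle of codimension $g$, rationally equivalent to zero, whose components meet
each $C\in\Ccal$ in a finite set. Then $Z=W_1-W_0$ for a cycle $W$ on
$X\times\AA^1$ whose components are flat over $\AA^1$ and meet $C\times\{t\}$ in
a finite set for all $C\in\Ccal$ and $t\in\AA^1$. Here $W_t$ is the fibre of $W$
at $t$.

\begin{proposition}\label{frobenius}
Let $Z$ be a finite cycle and $m\ge1$. If $mZ=0$ in $CH^g(A)$, then $\psi_mZ=0$
in $CH^g(A)$.
\end{proposition}

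\begin{proof}
It is enough to treat a prime $m=\ell$. Indeed, if $m=\ell m'$, this case applied
to $m'Z$ gives $m'\psi_\ell Z=0$, and we conclude by induction.

Restriction to a geometric generic point $\overline\eta$ of $S$ embeds $Z(A/S)$
in the group ring $\ZZ[A(\overline\eta)]$. A prime cycle goes to a sum of
distinct points, and different prime cycles give disjoint sets of points. So a
finite cycle which is divisible by $\ell$ in the group ring is divisible by
$\ell$ as a cycle. In the group ring $\psi_\ell$ is congruent to the $\ell$th
power modulo $\ell$. For each finite cycle $Y$ there is therefore a unique finite
cycle $\theta(Y)$ with
\[
\ell\,\theta(Y)=\psi_\ell Y-Y^{*\ell}.
\]
The same holds over $S\times\AA^1$. The map $W\mapsto W_t$ from finite cycles
over $S\times\AA^1$ to finite cycles over $S$ commutes with $*$ and $\psi_\ell$,
because intersection with a divisor commutes with proper push forward and with
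intersection products, and all the intersections involved are proper. As there is
no torsion, it commutes with $\theta$.

Now let $X$ be a smooth projective compactification of $A$ and let $\Ccal$ be the
set of fibres of $\pi$; they all have the same degree. By excision there is a
cycle $D$ supported on $X-A$ such that $\ell\overline Z+D$ is rationally
equivalent to zero on $X$. We apply the moving lemma to this cycle, restrict the
result to $A\times\AA^1$, and subtract the constant family on its fibre at $0$.
The components of the resulting cycle $W$ are proper and quasi-finite over
$S\times\AA^1$ and have the same dimension as $S\times\AA^1$. So $W$ is a finite
cycle, with $W_0=0$ and $W_1=\ell Z$. The cycle $\theta(W)$ is then a rational
equivalence between $\theta(0)=0$ and
\[
\theta(\ell Z)=\psi_\ell Z-\ell^{\ell-1}Z^{*\ell}.
\]
The last term is a multiple of $\ell Z$ and so vanishes in $CH^g(A)$.
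\end{proof}

\begin{remark}
The computation of $\theta(\ell Z)$ is the usual proof that the Frobenius of a
$\delta$-ring kills $\ell$-torsion, cf.\ \cite[Lemma 2.28]{B-S}. The moving lemma
is what makes it available modulo rational equivalence.
\end{remark}

\begin{corollary}\label{relation}
i) If $(g-1)!=ab$ with $a,b\ge1$, then for all sections $x_0,\dots,x_{2g}$
\[
a\,([bx_0]-[0])*\dots*([bx_{2g}]-[0])=0\quad\text{in }CH^g(A).
\]

ii) If a section $x$ is killed by a prime $p$, then $[x]=[0]$ in
$CH^g(A)\otimes\ZZ_{(\ell)}$ for every prime $\ell\ne p$.
\end{corollary}

\begin{proof}
For i), apply (\ref{frobenius}) with $m=b$ to $az$, where $z$ is as in
(\ref{cube}). For ii), take for $b$ the $\ell$-part of $(g-1)!$. Then $x$ is $b$
times a section, so $y=[x]-[0]$ is nilpotent in $CH^g(A)\otimes\ZZ_{(\ell)}$. In
the equation
\[
0=[x]^{*p}-[0]=y*\Big(p+\binom p2y+\dots+y^{*(p-1)}\Big)
\]
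the second factor is thus a unit.
\end{proof}

Part ii) is not new: it is a case of \cite[Thm.~1.6]{B-Z}, which is proved there
over any field by means of Jacobians.

\section{Upper bounds for the order of $\lambda_g$}

Each stack $\Acal_\Gamma$ has the form $[Y/G]$ with $Y$ smooth and
quasi-projective and $G$ finite. Let $U$ be an open subset of a representation of
$G$, on which $G$ acts freely and whose complement has large codimension. Then
$S=(Y\times U)/G\to\Acal_\Gamma$ induces isomorphisms on $CH^g$, on $H^{2g}$ and
on fundamental groups (cf.\ \cite{E-G}). So the results of this section, stated
for $A/S$, apply to $\Acal_\Gamma$.

We obtain relations by intersecting torsion sections with the zero section. This
device goes back to Sullivan \cite{Su} in topology and is used for Chow groups in
\cite{B-Z}.

\begin{lemma}\label{zero}
If $z=\sum a_x[x]$ is a combination of distinct torsion sections, then
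$0^*z=(-1)^ga_0\lambda_g$.
\end{lemma}

\begin{proof}
The schemes $A[n]$ are \'etale over the connected base $S$, so a non-zero torsion
section does not meet the zero section. The normal bundle of the zero section is
$\EE^\vee$, and the self-intersection formula applies.
\end{proof}

\begin{definition-lemma}\label{defN}
For a prime $p$ let $m_p$ be the greatest common divisor of the degrees over $S$
of the connected components of $A[p]-0$. Define $N(A)$ by
\[
v_\ell(N(A))=\min_{p\ne\ell}v_\ell(m_p).
\]
Then $N(A)$ divides $n_g$. If $A$ has a polarization of type $\delta$, then
$N(A)$ divides $n_\delta$.
\end{definition-lemma}

\begin{proof}
If $K\subseteq A[p]$ is a finite \'etale subgroup scheme of order $q$, then $m_p$
divides $q-1$. Taking $K=A[p]$ gives the first assertion. Let $\phi$ be a
polarization of type $\delta$, so that the fibres of $\ker\phi$ are
$\bigoplus(\ZZ/d_i)^2$. If $j=v_p(d_{i+1})>v_p(d_i)$, then
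$K=A[p]\cap p^{j-1}\ker\phi$ has order $p^{2(g-i)}$. The greatest common divisor
of $p^{2g}-1$ and of these numbers $p^{2(g-i)}-1$ is $p^{2g_p}-1$.
\end{proof}

For the universal family over $\Acal_\Gamma$ we write $N(\Gamma)$. In that case
$m_p$ is the greatest common divisor of the lengths of the orbits of $\Gamma$ on
the non-zero vectors of $L/pL$.

\begin{example}
For $\delta=(1,t)$ with $t=1,2,3,5,7,31$ we get $n_\delta=240$, $48$, $24$,
$120$, $48$, $240$. For $\delta=(1,1,t)$ with $t=1,2,3,7$ we get $504$, $24$,
$72$, $168$.
\end{example}

\begin{proposition}\label{upper}
We have $N(A)\lambda_g=0$ in $CH^g(S)$.
\end{proposition}

\begin{proof}
Let $\ell\ne p$ and let $T$ be a component of $A[p]-0$. Over $T$ there is a
tautological non-zero section killed by $p$. By (\ref{relation}:ii) and
(\ref{zero}), $\lambda_g$ vanishes in $CH^g(T)\otimes\ZZ_{(\ell)}$. Pushing
forward and varying $T$ we get $m_p\lambda_g=0$ in $CH^g(S)\otimes\ZZ_{(\ell)}$.
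So $N(A)\lambda_g$ vanishes after localization at any prime $\ell$.
\end{proof}

\begin{theorem}\label{level}
Let $n\ge2$ and suppose that $A[n]$ is a constant group scheme.

i) In $H^{2g}(S,\ZZ)$ we have $\lambda_g=0$ if $n\ge3$, and $2\lambda_g=0$ if
$n=2$.

ii) In $CH^g(S)$ we have $\lambda_g=0$, except possibly when $n=\ell^s$ is a
prime power dividing $2(g-1)!$. In that case the order of $\lambda_g$ divides
both $n_g$ and $\ell^{e+1-s}$, where $e=v_\ell(2(g-1)!)$.
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_{2g}$ be a basis of $A[n]$ and put $x_0=x_1$. For a proper
divisor $b$ of $n$ the sections $bx_1,\dots,bx_{2g}$ form a basis of $A[n/b]$.
Hence the coefficient of $[0]$ in
\[
([bx_1]-[0])^{*2}*([bx_2]-[0])*\dots*([bx_{2g}]-[0])
\]
is $-1$ if $n/b\ge3$ and is $-2$ if $n/b=2$. With $b=1$, part i) follows from
(\ref{cube}:i) and (\ref{zero}).

For ii), note that $m_p=1$ for every $p$ dividing $n$. If $n$ is not a prime
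power, then $N(A)=1$ and we are done by (\ref{upper}). If $n=\ell^s$, the same
proposition shows that the order is a power of $\ell$ dividing $n_g$. For $n=2$
we get $2(g-1)!\,\lambda_g=0$ from (\ref{cube}:ii), as required. For $n\ge3$ let
$b$ be the largest power of $\ell$ that divides $(g-1)!$ and satisfies $n/b\ge3$,
and put $a=(g-1)!/b$. Then $a\lambda_g=0$ by (\ref{relation}:i) and (\ref{zero}).
The condition $n/b\ge3$ means $v_\ell(b)\le s-1$ for odd $\ell$ and
$v_2(b)\le s-2$ for $\ell=2$. In both cases $v_\ell(a)=\max(0,e+1-s)$, which is
zero when $n$ does not divide $2(g-1)!$.
\end{proof}

\begin{corollary}\label{levelcor}
The order of $\lambda_g$ in $H^{2g}(\Acal_{\delta,n},\ZZ)$ is $2$ for $n=2$ and
$1$ for $n\ge3$.
\end{corollary}

\begin{proof}
For $n=2$ the group contains $-1$, which acts on $\EE$ by $-1$. So $\lambda_g$
restricts to the non-zero element of $H^{2g}(\{\pm1\},\ZZ)$.
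\end{proof}

\begin{remark}
It is natural to expect that $\lambda_g=0$ in $CH^g(\Acal_{\delta,n})$ for all
$n\ge3$. The theorem gives this for $g\le2$. It leaves open $n=4$ for $g=3$, and
$n=3,4$ for $g=4$. All remaining cases would follow if the factor $(g-1)!$ could
be removed from (\ref{cube}:ii); we do not know whether it can.
\end{remark}

\section{The order of $\lambda_g$ for a polarization of type $\delta$}

We now show that the bound $n_\delta$ is attained. As in \cite{E-vdG1} we
restrict $\lambda_g$ to finite cyclic subgroups. The point is that the
congruences in (\ref{ndelta}) are just what is needed to put a form of type
$\delta$ on a module over a ring of cyclotomic integers. At the prime $2$ a
cyclic subgroup detects only half of the order, and we recover the other half
from the position of this subgroup in $\Gamma_\delta$.

Fix a prime $\ell$ with $k=v_\ell(n_\delta)\ge1$. Put $r=\ell^k$ if $\ell$ is odd
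and $r=2^{k-1}$ if $\ell=2$. In the second case $k\ge3$, so $r\ge4$. Since
$\ell^k$ divides $n_g$, the degree $\varphi(r)$ of the cyclotomic polynomial
$\Phi_r$ divides $2g$. For $p\ne\ell$ the number $\ell^k$ divides
$(p^{g_p}-1)(p^{g_p}+1)$, and therefore
\begin{equation}\label{pm}
p^{g_p}\equiv\pm1\pmod r .
\end{equation}

\begin{lemma}\label{element}
If $\ell\nmid d_g$, there is a $\gamma\in\Gamma_\delta$ with $\Phi_r(\gamma)=0$.
If moreover $\ell=2$ and $g\ge2$, then $\gamma$ can be chosen in the kernel of
every homomorphism $\Gamma_\delta\to\ZZ/2$.
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive $r$th root of unity, $\Ocal=\ZZ[\omega]$, and $F$ the
maximal real subfield of $\QQ(\omega)$. The element
$\xi=\omega^{\varphi(r)/2-1}/\Phi_r'(\omega)$ generates the inverse different of
$\Ocal$, and $\overline\xi=-\xi$ because $\Phi_r$ is reciprocal. As
$\QQ(\omega)/F$ is ramified at infinity, the norm map on class groups is onto
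(\cite[Thm.~10.1]{Wa}). So for each non-zero integral ideal $\bfr$ of $F$ there
are $c\in F^*$ and a fractional ideal $\afr$ of $\Ocal$ with
$c\,\afr\overline\afr=\bfr\Ocal$. The form
\[
\langle x,y\rangle=\Tr_{\QQ(\omega)/\QQ}(\xi c\,x\overline y)
\]
on $\afr$ is alternating and invariant under $\omega$. The dual lattice is
$(c\overline\afr)^{-1}=\bfr^{-1}\afr$. Thus the form is integral, with
discriminant group $\Ocal/\bfr\Ocal$.

Take the orthogonal sum of $\mu=2g/\varphi(r)$ such lattices, for ideals
$\bfr_1,\dots,\bfr_\mu$ that are divisible only by primes above $d_g$. A prime
$p\mid d_g$ is unramified in $\Ocal$, and the residue degree $f$ of the primes
$\pfr$ of $F$ above $p$ is the order of $p$ in $(\ZZ/r)^*/\pm1$. There are $g/f$
pairs $(i,\pfr)$ with $\pfr\mid p$. If $\pfr$ has exponent $j$ in $\bfr_i$, the
pair contributes $(\ZZ/p^j)^{2f}$ to the discriminant group. By (\ref{pm}), $f$
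divides $g_p$, and each value occurs in the sequence $v_p(d_1),\dots,v_p(d_g)$
with a multiplicity divisible by $g_p$. We can therefore choose the exponents so
that the discriminant group is $\bigoplus(\ZZ/d_i)^2$. An alternating lattice is
determined by its rank and its discriminant group, so we may identify our sum
with $L$. Multiplication by $\omega$ is the required $\gamma$.

Now let $\ell=2$ and $g\ge2$, and let $\chi\colon\Gamma_\delta\to\ZZ/2$ be a
homomorphism. Put $L_p=L\otimes\ZZ_p$. By the congruence subgroup property
\cite{BMS} and strong approximation, the profinite completion of $\Gamma_\delta$
is $\prod_p\Sp(L_p)$. So $\chi$ is a finite sum of continuous characters $\chi_p$
of the groups $\Sp(L_p)$.

For odd $p$ the pairs $(i,\pfr)$ give an orthogonal decomposition of $L_p$ that
is stable under $\gamma$, and on each summand the form is a power of $p$ times a
perfect form. So $\gamma$ lies in a subgroup of $\Sp(L_p)$ which is a product of
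groups $\Sp_{2f}(\ZZ_p)$. These are generated by transvections, which are squares
since $p$ is odd. Hence $\chi_p(\gamma)=0$.

For $p=2$ we have $\Sp(L_2)\cong\Sp_{2g}(\ZZ_2)$. The dense subgroup
$\Sp_{2g}(\ZZ)$ is perfect for $g\ge3$, and then $\chi_2=0$. For $g=2$ its only
non-trivial character is the sign of $\Sp_4(\FF_2)\cong S_6$, where the six
letters are the odd quadratic forms on $L/2L$ that refine the alternating form.
Here $r$ is $4$ or $8$. If $r=4$, then $\gamma$ reduces modulo $2$ to a product
of two transvections, one for each summand of $L$. They are conjugate, so
$\gamma$ is even.

If $r=8$, then $\mu=1$ and $F=\QQ(\sqrt2)$. We may take $\afr=\Ocal$ and for $c$
a generator of $\bfr_1$. Multiplying $c$ by $1+\sqrt2$ if necessary, we arrange
that $c\equiv1\pmod2$. As $\xi=\omega^{-2}/4$, the space $L/2L$ is then the
orthogonal sum of the planes spanned by $1,\omega^2$ and by $\omega,\omega^3$,
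and $\gamma$ exchanges them. An odd form is odd on exactly one of the two planes,
so $\gamma$ fixes no odd form. Having order $4$ in $S_6$, it has cycle type
$(4,2)$ and is again even.
\end{proof}

The next lemma uses multiplication by a central subgroup, a standard tool in
group cohomology (cf.\ \cite{B-H}). For $\Acal_g$ with $g$ odd, Bishop and Zeng
obtain the last factor $2$ by a related argument with the gerbe defined by
$\pm1$; for even $g$ they use Moret-Bailly families.

\begin{lemma}\label{two}
Let $C=\langle\gamma\rangle$ be a cyclic subgroup of a group $\Gamma$, whose
order $r\ge4$ is a power of $2$, and assume that $\gamma^{r/2}$ is central in
$\Gamma$. Let $\alpha\in H^{2d}(\Gamma,\ZZ)$, $d\ge1$, restrict to a generator of
$H^{2d}(C,\ZZ)$. If $r\alpha=0$, there is a homomorphism
$\chi\colon\Gamma\to\ZZ/2$ with $\chi(\gamma)\ne0$.
\end{lemma}

\begin{proof}
We have $H^*(C,\FF_2)=\FF_2[u,t]/(u^2)$, where $u$ has degree $1$ and $t$ is the
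first Chern class of a faithful character. As $r\alpha=0$, the class $\alpha$ is
the Bockstein of a class in $H^{2d-1}(\Gamma,\ZZ/r)$. For $C$ this Bockstein is
an isomorphism, and the reduction $H^{2d-1}(C,\ZZ/r)\to H^{2d-1}(C,\FF_2)$ is
onto. Reducing modulo $2$ we thus obtain $\beta\in H^{2d-1}(\Gamma,\FF_2)$ with
restriction $ut^{d-1}$.

Let $Z=\langle\gamma^{r/2}\rangle$, write $H^*(Z,\FF_2)=\FF_2[s]$, and pull
$\beta$ back along the multiplication homomorphism $\Gamma\times Z\to\Gamma$. Let
$\chi\in H^1(\Gamma,\FF_2)$ be the coefficient of $s^{2d-2}$ in the result. Along
$C\times Z\to C$ the class $t$ pulls back to $t+s^2$, and $u$ pulls back to $u$
because $r\ge4$. So $\chi|_C$ is the coefficient of $s^{2d-2}$ in
$u(t+s^2)^{d-1}$, which is $u$.
\end{proof}

\begin{proposition}\label{lower}
Let $g\ge2$ and $m\ge1$. If $\ell^2\nmid d_g/d_1$, the order of $\lambda_g^m$ in
$H^{2gm}(\Gamma_\delta,\ZZ)$ is divisible by $\ell^k$.
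\end{proposition}

\begin{proof}
Dividing the form by $d_1$ we may assume that $d_1=1$. We first reduce to the
case $\ell\nmid d_g$. The $\ell$-primary part of $L^\vee/L$ is a symplectic space
over $\FF_\ell$. A Lagrangian subspace of it defines a lattice $M\supseteq L$
whose type $\delta'$ is the prime-to-$\ell$ part of $\delta$, and
$v_\ell(n_{\delta'})=k$. The group $\Sp(L)\cap\Sp(M)$ is the stabilizer of this
Lagrangian in $\Sp(L)$. It is also the stabilizer in $\Sp(M)$ of the coisotropic
subspace $L/\ell M$ of $M/\ell M$. By strong approximation both of its indices
are indices of parabolic subgroups in symplectic groups over $\FF_\ell$, so they
are prime to $\ell$. By the transfer, the order of $\lambda_g^m$ has the same
$\ell$-part for all three groups.

Assume then that $\ell\nmid d_g$ and take $\gamma$ as in (\ref{element}). It
fixes a point of $\HH_g$, and the fibre of $\EE$ at that point is a sum of $g$
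faithful characters of $C=\langle\gamma\rangle$. So $\lambda_g^m$ restricts to a
generator of $H^{2gm}(C,\ZZ)\cong\ZZ/r$. This settles the case of odd $\ell$. For
$\ell=2$ let $\alpha$ be the $2$-primary component of the torsion class
$\lambda_g^m$. It has the same restriction to $C$, and $\gamma^{r/2}=-1$ is
central. By (\ref{two}) and the choice of $\gamma$ we have $r\alpha\ne0$, so the
order is divisible by $2r=2^k$.
\end{proof}

\begin{theorem}\label{main}
Let $g\ge2$ and $m\ge1$. Both in the Chow ring and in the cohomology of
$\Acal_\delta$, the order of $\lambda_g^m$ divides $n_\delta$ and has the same
$\ell$-part as $n_\delta$ for every prime $\ell$ with $\ell^2\nmid d_g/d_1$. In
particular it equals $n_\delta$ if $d_g/d_1$ is squarefree.
\end{theorem}

\begin{proof}
The order in cohomology divides the order in the Chow ring. Now combine
(\ref{defN}), (\ref{upper}) and (\ref{lower}).
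\end{proof}

\begin{corollary}
If $g\ge2$ and $d_g/d_1$ is squarefree, the top Chern class of the de Rham bundle
$H^1_{dR}$ on $\Acal_\delta$ has order $n_\delta$.
\end{corollary}

\begin{proof}
By the Hodge filtration this class is $(-1)^g\lambda_g^2$.
\end{proof}

\begin{remark}
i) The statement on Chow rings holds over every field of characteristic zero. The
subgroup schemes used in (\ref{defN}) exist over $\QQ$, and in the proof of
(\ref{upper}) one may use \cite[Thm.~1.6]{B-Z} in place of (\ref{relation}:ii).
For the lower bound, any relation is defined over a finitely generated field,
which embeds in $\CC$.

ii) The condition on $\ell$ is needed. For $\delta=(1,25)$ we have
$n_\delta=120$. Put $M=L+5L^\vee$. Then $M/5M$ is the direct sum of the images of
$L$ and of $5L^\vee$, two planes that are stable under $\Gamma_\delta$. The
abelian scheme defined by $M$ is isogenous to the universal one and so has the
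same Hodge bundle. Over a covering of degree $24^2$ it acquires independent
sections $x,y$ of order $5$. Applying (\ref{cube}:ii) and (\ref{zero}) to
$([x]-[0])^{*3}*([y]-[0])^{*2}$ shows that $\lambda_2$ vanishes on this covering.
So the order of $\lambda_2$ is prime to $5$, and by the theorem it is $24$.
\end{remark}

\section{A lower bound from the boundary}

A general congruence subgroup need not contain elements of the relevant orders,
but the bound $N(\Gamma)$ can be sharp all the same. Let $g\ge2$ and $n\ge3$, and
let $\Gamma$ be the inverse image in $\Sp_{2g}(\ZZ)$ of a subgroup $G$ of
$\Sp_{2g}(\ZZ/n)$. We assume that $G$ is the product of its images modulo the
prime power factors of $n$.

Let $X$ be the moduli space of principally polarized abelian varieties with full
level $n$ structure and $X'=X\cup D$ its partial compactification by
degenerations of torus rank one (cf.\ \cite{Mu}). It is smooth, the group
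$\Sp_{2g}(\ZZ/n)$ acts on it, and $\EE$ extends equivariantly. The boundary $D$
is a disjoint union of smooth divisors $D_w$, indexed by the set $P$ of primitive
vectors of $(\ZZ/n)^{2g}$ up to sign. Each $D_w$ is a family of abelian varieties
of dimension $g-1$ over a maximal boundary stratum $X_w$ of the Satake
compactification $X^*$, and $X'$ is proper over $X\cup\bigcup X_w$. For a class
$z\in H^{2g-2}(D)$ we write $\deg_wz$ for its degree on a fibre of $D_w\to X_w$.

Ekedahl and van der Geer \cite{E-vdG2} proved that on the partial
compactification of $\Acal_g$ the class $\lambda_g$ is rationally
$(-1)^g\zeta(1-2g)$ times the class of the locus of trivial extensions. The
covering by $X'$ is ramified to order $n$ along $D$ and is multiplication by $n$
on the fibres of $D_w$. With $i\colon D\to X'$ the inclusion, their formula thus
gives
\begin{equation}\label{boundary}
\lambda_g=i_*z_0\ \text{ in }H^{2g}(X',\QQ),\qquad
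\deg_wz_0=(-1)^gn^{2g-1}\zeta(1-2g)\ \text{ for all }w.
\end{equation}

\begin{lemma}\label{residue}
If $z\in H^{2g-2}(D,\QQ)$ and $i_*z=0$, then $\sum_w\deg_wz=0$.
\end{lemma}

\begin{proof}
Embed $X^*$ by modular forms of high weight and cut it with a general linear
space of codimension $g(g-1)/2=\dim X_w$. This space misses the smaller boundary
strata. It meets each $X_w$ transversally in the same number $\nu>0$ of points,
since $\Sp_{2g}(\ZZ/n)$ permutes the $X_w$ transitively. By Bertini's theorem its
inverse image $Y\subset X'$ is smooth and complete of dimension $g$, and meets
each $D_w$ transversally in $\nu$ fibres. The integral of $i_*z$ over $Y$ is
$\nu\sum_w\deg_wz$.
\end{proof}

\begin{proposition}\label{cusp}
Let $m$ be the order of $\lambda_g$ in $H^{2g}(\Gamma,\ZZ)$ and let $\ell$ be a
prime that divides $n_g$ but not $2n$. Then
\[
v_\ell(m)\ge v_\ell(n_g)-\sum_{p\mid n}v_\ell\Big(\frac{p^{2g}-1}{m_p}\Big).
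\]
\end{proposition}

\begin{proof}
We have $H^*(\Gamma,\ZZ)=H^*_G(X,\ZZ)$. By the equivariant Gysin sequence
$m\lambda_g=i_*z$ on $X'$ for some $z\in H^{2g-2}_G(D,\ZZ)$. The numbers
$\deg_wz$ are integers and are constant on the orbits of $G$ in $P$. Applying
(\ref{residue}) to $z-mz_0$ and using (\ref{boundary}) we get
\[
\sum_w\deg_wz=(-1)^gm\,n^{2g-1}\zeta(1-2g)\,\#P .
\]
An orbit of $G$ on the primitive vectors is a product of orbits, one for each
$p\mid n$. The factor at $p$ maps onto an orbit of non-zero vectors modulo $p$,
so its length is divisible by $m_p$. As $\ell$ is odd, the left hand side
therefore has valuation at least $\sum_{p\mid n}v_\ell(m_p)$. On the right we
have $v_\ell(\zeta(1-2g))=-v_\ell(n_g)$ and
$\#P=\frac12n^{2g}\prod_{p\mid n}(1-p^{-2g})$, and the inequality follows.
\end{proof}

\begin{theorem}\label{other}
Let $\ell$ be a prime not dividing $2n$. Both in the Chow ring and in the
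cohomology of $\Acal_\Gamma$, the order of $\lambda_g$ has the same $\ell$-part
as $N(\Gamma)$ in each of the following cases.

i) $\Gamma=\Gamma_0(n)$ is the stabilizer of a Lagrangian direct summand of
$(\ZZ/n)^{2g}$.

ii) $n$ is a power of a prime $p$ with $p^{\ell-1}\not\equiv1\pmod{\ell^2}$.

iii) $p^{2g}\not\equiv1\pmod{\ell^2}$ for all primes $p$ dividing $n$.
\end{theorem}

\begin{proof}
By (\ref{upper}) only the lower bound is at issue, and we may assume that $\ell$
divides $N(\Gamma)$. Then it divides $n_g$ and every $m_p$ with $p\mid n$. In
case i) the two orbits of non-zero vectors modulo $p$ have lengths $p^g-1$ and
$p^{2g}-p^g$. So $m_p=p^g-1$, and $(p^{2g}-1)/m_p=p^g+1$ is prime to $\ell$. Thus
the sum in (\ref{cusp}) vanishes, as it does in case iii), and
$v_\ell(m)\ge v_\ell(n_g)$. In case ii) we have
$v_\ell(p^{2g}-1)=1+v_\ell(g)=v_\ell(n_g)$, and (\ref{cusp}) reads
$v_\ell(m)\ge v_\ell(m_p)$. In all cases $v_\ell(m)\ge v_\ell(N(\Gamma))$.
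\end{proof}

\begin{example}
Let $g=2$ and $n=11$, and let $G$ be generated by the diagonal matrix with
entries $3,3,4,4$. It has order $5$ and acts freely on the non-zero vectors, so
$m_{11}=N(\Gamma)=5$. As $11^4\not\equiv1\pmod{25}$, the class $\lambda_2$ has
order exactly $5$. On the other hand $\Gamma$ is torsion free: its finite
subgroups embed in $G$, and an element of order $5$ in $\Sp_4(\ZZ)$ has four
distinct eigenvalues modulo $11$. So $\lambda_g$ can be non-zero on a fine moduli
scheme, and the vanishing in Theorem \ref{level} is not merely a consequence of
the absence of automorphisms.
\end{example}

\begin{thebibliography}{E-vdG2}

\bibitem[BMS]{BMS} H. Bass, J. Milnor, J.-P. Serre, \emph{Solution of the
congruence subgroup problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$}, Publ.
Math. IH\'ES \textbf{33} (1967), 59--137.

\bibitem[B-S]{B-S} B. Bhatt, P. Scholze, \emph{Prisms and prismatic cohomology},
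Ann. of Math. \textbf{196} (2022), 1135--1275.

\bibitem[B-Z]{B-Z} E. Bishop, M. R. Zeng, \emph{The order of the top Hodge class
on $\mathcal A_g$ and $\mathcal M_g$}, arXiv:2612.39762.

\bibitem[B-H]{B-H} C. Broto, H.-W. Henn, \emph{Some remarks on central elementary
abelian $p$-subgroups and cohomology of classifying spaces}, Quart. J. Math.
Oxford \textbf{44} (1993), 155--163.

\bibitem[E-G]{E-G} D. Edidin, W. Graham, \emph{Equivariant intersection theory},
Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[E-vdG1]{E-vdG1} T. Ekedahl, G. van der Geer, \emph{The order of the top
Chern class of the Hodge bundle on the moduli space of abelian varieties}, Acta
Math. \textbf{192} (2004), 95--109.

\bibitem[E-vdG2]{E-vdG2} T. Ekedahl, G. van der Geer, \emph{Cycles representing
the top Chern class of the Hodge bundle on the moduli space of abelian
varieties}, Duke Math. J. \textbf{129} (2005), 187--199.

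\bibitem[F-L]{F-L} E. M. Friedlander, H. B. Lawson, \emph{Moving algebraic cycles
of bounded degree}, Invent. Math. \textbf{132} (1998), 91--119.

\bibitem[F-V]{F-V} E. M. Friedlander, V. Voevodsky, \emph{Bivariant cycle
cohomology}, in: Cycles, transfers, and motivic homology theories, Ann. of Math.
Stud. 143, Princeton, 2000, 138--187.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[vdG]{vdG} G. van der Geer, \emph{Cycles on the moduli space of abelian
varieties}, in: Moduli of curves and abelian varieties, Aspects Math. E33,
Vieweg, 1999, 65--89.

\bibitem[G-W]{G-W} U. G\"ortz, T. Wedhorn, \emph{Algebraic geometry II:
Cohomology of schemes}, Springer Spektrum, 2023.

\bibitem[K\"u]{Ku} K. K\"unnemann, \emph{On the Chow motive of an abelian
scheme}, in: Motives, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc.,
1994, 189--205.

\bibitem[Mu]{Mu} D. Mumford, \emph{On the Kodaira dimension of the Siegel modular
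variety}, in: Algebraic geometry -- open problems, Lecture Notes in Math. 997,
Springer, 1983, 348--375.

\bibitem[Su]{Su} D. Sullivan, \emph{La classe d'Euler r\'eelle d'un fibr\'e
vectoriel \`a groupe structural $SL_n(\ZZ)$ est nulle}, C. R. Acad. Sci. Paris
S\'er. A \textbf{281} (1975), 17--18.

\bibitem[Wa]{Wa} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd
ed., Springer, 1997.

\end{thebibliography}

\end{document}
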